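\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{A short proof that hysteresis selects Filippov's sliding and smoothing selects Utkin's}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A differential equation that switches across a surface can slide along it in two inequivalent ways, named after Filippov and Utkin. Bonet, Seara, Fossas and Jeffrey embedded the switch in a smooth slow-fast system, with a signed width $\al$ and a relaxation time $\eps$, and showed that the sign of $\al$ decides which of the two occurs. We give a short elementary proof of both halves of their result. One integration by parts bounds the distance to either sliding motion by an integral involving the switching variable. For $\al>0$ we estimate this integral by following the orbit between two small triangles, and for $\al<0$ by differentiating one explicit function. The errors obtained are $\OO(\al+\eps/\al)$, which removes a logarithm, and $\OO(|\al|+\eps)$. We also correct the bound stated for the amplitude of the hysteretic oscillation.
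\end{abstract}

\section{Introduction}\label{sec:intro}

When two vector fields push towards a common surface from opposite sides, the equations away from the surface do not say how to move along it. Filippov \cite{f88} takes the convex combination of the two fields that is tangent to the surface. Utkin \cite{u92} regards them as two values of a control $u$, and takes the intermediate control that makes the field tangent. The answers agree when the equations are affine in $u$, but not in general.

A small example is
\begin{equation}\label{example}
\dot x=1-u^2,\qquad \dot y=-u,\qquad u=\sign(y).
\end{equation}
On the line $y=0$ the two rules give the following.
\begin{itemize}
\item Filippov: both fields have $\dot x=0$, hence so does every convex combination, and the solution is at rest.
\item Utkin: tangency requires $u=0$, and the solution moves with $\dot x=1$.
\end{itemize}

Bonet, Seara, Fossas and Jeffrey \cite{bsfj} obtained both outcomes from one smooth model, in which $u$ is a fast variable. Their main results, Theorems 3 and 5 of \cite{bsfj}, give Filippov's motion when a parameter $\al$ is positive and Utkin's when it is negative. The first is proved by building an invariant annulus, cutting it with nine sections, expanding the Poincar\'e map and summing the errors over its iterates. The second is proved with Fenichel's theory and an invariant block with ten lateral faces. Kristiansen \cite{k24} later analysed the case $\al>0$ by blowup, for sigmoids with algebraic tails, and found an invariant cylinder on which the drift is Filippov's to leading order. Related singular limits are studied in \cite{km17,ks25}.

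Our purpose is to prove the two theorems of \cite{bsfj} using only calculus and Gronwall's inequality. We estimate an integral along the orbit, and so never need to compute the return time or the displacement of a cycle.

The ingredients have classical origins. The integration by parts is the one behind Utkin's justification of equivalent control for systems affine in $u$ \cite[Chapter 2]{u92}; see \cite{z05} for later work on nonlinear systems. We apply it to a chord and to a tangent of the nonlinear dependence on $u$, and keep the remainder. The function used for $\al<0$ is of the Lur'e type familiar from Popov's criterion \cite[Section 7.1]{khalil}. The division of a hysteresis loop into short switching stages and explicitly solvable relaxation stages is already in \cite{bsfj}. No result of these works is needed in the proofs.

Section \ref{sec:ns} fixes the hypotheses and states the results for pure hysteresis and pure smoothing. Section \ref{sec:u} states the main theorems, compares them with \cite{bsfj}, and explains the idea. Remarks follow in Section \ref{sec:conc}, and the proofs of the theorems are in the appendices. Theorems are numbered as in the arXiv version of \cite{bsfj}, and $x$ may be a vector throughout.

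\section{The switched system}\label{sec:ns}

For $x\in\mathbb R^{n-1}$ and $y,u\in\mathbb R$, consider
\begin{equation}\label{Ns}
\dot x=f(x,y;u),\qquad \dot y=g(x,y;u),
\end{equation}
with $f$ and $g$ smooth. The ideal switch is $u=\sign(y)$. As in \cite{bsfj}, we assume that for $|x|\le M$ and $|u|\le1$,
\begin{equation}\label{g}
g(x,0;+1)<0<g(x,0;-1),\qquad \partial_u g(x,0;u)<0 .
\end{equation}
By compactness we can fix $0<\rho<1$, $c>0$ and $C\ge1$ such that, on the box
\[
\KK=\{|x|\le M,\ |y|\le\rho,\ |u|\le1+\rho\},
\]
we have
\begin{equation}\label{bounds}
|g|\le C,\qquad \partial_ug\le-c,\qquad
\sign(u)\,g\le-c\ \text{ if }\ |u|\ge1-\rho .
\end{equation}
We also fix a time $T>0$. The letter $L$, and the constants implied by $\OO(\cdot)$, depend only on $f,g,M,T$ and may change from line to line.

\subsection{The two sliding conventions}

Write $f^\pm=f(x,0;\pm1)$ and $g^\pm=g(x,0;\pm1)$.

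\begin{definition}
A \emph{Filippov solution} $x_F(t)$ is a solution of
\[
\dot x=f_F(x):=\frac{f^+g^--f^-g^+}{g^--g^+}.
\]
\end{definition}

By \eqref{g}, the equation $g(x,0;u)=0$ has exactly one root $u=U(x)$ in $(-1,1)$, and $U$ is smooth.

\begin{definition}
An \emph{Utkin solution} $x_U(t)$ is a solution of
\[
\dot x=f_U(x):=f(x,0;U(x)).
\]
\end{definition}

From now on $x_F$ and $x_U$ denote fixed solutions that remain in $|x|<M$ for $0\le t\le T$. The thresholds $\al_0$ and $\kappa_0$ below may depend on their distance from $|x|=M$. Each theorem includes the assertion that the solution it describes exists on $[0,T]$.

\subsection{Pure hysteresis and pure smoothing}

A relay of width $\al>0$ has the values $u=\pm1$. It changes to $+1$ when $y$ rises to $\al$, and to $-1$ when $y$ falls to $-\al$.

\begin{theorem}[Hysteresis, \cite{bsfj}]\label{thm:relay}
There are $\al_0,L>0$ such that, for $0<\al\le\al_0$, a solution of \eqref{Ns} driven by the relay, with $x(0)=x_F(0)$ and $|y(0)|\le\al$, satisfies $|x(t)-x_F(t)|\le L\al$ on $[0,T]$.
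\end{theorem}

To smooth the switch instead, fix a smooth function $\phi$ with
\begin{equation}\label{phi}
|\phi|\le1,\qquad \phi(w)=\sign(w)\ \text{ for }\ |w|\ge1 .
\end{equation}
In \cite{bsfj} it is also assumed that $\phi'>0$ on $(-1,1)$, which we shall not need. Put $\Psi(w)=\int_0^w\phi(s)\,ds$, so that $|\Psi(w)|\le|w|$.

\begin{theorem}[Smoothing, \cite{bsfj}]\label{thm:smooth}
There are $\al_0,L>0$ such that, for $0<\al\le\al_0$, a solution of \eqref{Ns} with $u=\phi(y/\al)$, $x(0)=x_U(0)$ and $|y(0)|\le\al$ satisfies $|x(t)-x_U(t)|\le L\al$ on $[0,T]$.
\end{theorem}

Both theorems are proved in Appendix \ref{app:parts}, as by-products of the first step towards the main results.

\section{The embedding in a slow-fast system}\label{sec:u}

The model of \cite{bsfj} is
\begin{equation}\label{slow}
\begin{aligned}
\dot x&=f(x,y;u),\\
\dot y&=g(x,y;u),\\
\eps\dot u&=\phi(w)-u,\qquad w:=\frac{y+\al u}{\eps},
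\end{aligned}
\end{equation}
where $\eps>0$ and $\al$ has either sign. We write $\kappa=\eps/\al$, and $(x_0,y_0,u_0)$ for the initial point. The standing assumption in \cite{bsfj} is $0<\eps\ll|\al|\ll1$.

\subsection{The main theorems}

\begin{theorem}\label{thm:fil}
There are $\al_0,\kappa_0,L>0$ with the following property. If $0<\al\le\al_0$ and $0<\kappa\le\kappa_0$, then every solution of \eqref{slow} with
\[
x_0=x_F(0),\qquad |y_0|\le\al,\qquad \bigl||u_0|-1\bigr|\le\kappa
\]
satisfies, for $0\le t\le T$,
\[
|x(t)-x_F(t)|\le L(\kappa+\al),\qquad |y(t)|\le\al+L\eps .
\]
\end{theorem}

\begin{corollary}\label{cor:fil}
If $\eps=\al^2$ and $\al>0$ is small, these solutions satisfy $|x(t)-x_F(t)|\le L\al$ and $|y(t)|\le\al+L\al^2$ on $[0,T]$.
\end{corollary}

\begin{theorem}\label{thm:utkin}
There are $\al_0,L>0$ with the following property. If $-\al_0\le\al<0$ and $0<\eps\le\al_0$, then every solution of \eqref{slow} with
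\[
x_0=x_U(0),\qquad |y_0|\le|\al|,\qquad |u_0|\le1+\al_0
\]
satisfies, for $0\le t\le T$,
\[
|x(t)-x_U(t)|+|y(t)|\le L(|\al|+\eps).
\]
\end{theorem}

The proofs are in Appendices \ref{app:fil} and \ref{app:utkin}. Let us check that these statements cover the original ones.

Theorem 3 of \cite{bsfj} asserts the existence of constants $C_0,\al_0,L$ such that, when $0<\al\le\al_0$, $|y_0|<\al$ and
\[
0<\kappa<\tfrac14,\qquad 2e^{-1/(2\kappa C_0)}<\delta_0\le\kappa\al_0,\qquad \bigl||u_0|-1\bigr|<\delta_0,
\]
the error in $x$ is less than $L\bigl(\kappa+\delta_0/\kappa+\kappa|\log(\delta_0/2)|+\al\bigr)$. For $\al_0\le1$ these hypotheses imply
\[
\bigl||u_0|-1\bigr|<\kappa,\qquad \kappa<\frac1{2C_0\log(8/\al_0)} .
\]
So, for any $C_0$, they imply ours once $\al_0$ is small, and Theorem \ref{thm:fil} gives the estimate without its two middle terms. In the same way, Corollary \ref{cor:fil} replaces an error $\OO(\al|\log\al|)$ by $\OO(\al)$.

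Two points in the original statement need amending. It omits the necessary condition $x_0=x_F(0)$, which its proof assumes. It also asserts that $|y(t)|<\al$, which is false by Proposition \ref{prop:sharp}(a) below. The invariant annulus in \cite{bsfj} itself extends to $|y|=\al+\OO(\eps)$, and this is the bound we prove.

Theorem 5 of \cite{bsfj} assumes $\bigl||u_0|-1\bigr|<\delta_0\le|\kappa|\al_0$, and bounds $|x-x_U|$ and $|y|$ by $L|\al|$, where $L$ may depend on $\kappa$ and $\delta_0$. Theorem \ref{thm:utkin} gives this with a single $L$ for all $0<|\kappa|\le1$, which includes the standing regime $\eps\ll|\al|$.

\subsection{A sketch of the argument: chord and tangent}

Freeze $x$ and draw the curve $u\mapsto(g(x,0;u),f(x,0;u))$. Its chord from $u=-1$ to $u=+1$ meets $g=0$ at the value $f_F(x)$. Its tangent at $u=U(x)$ meets $g=0$ at the value $f_U(x)$. Either line has an equation $f=F+bg$. Since $g=\dot y$ and $y$ stays small, the term $bg$ contributes almost nothing to $\int\dot x\,dt$. Thus $x$ follows $\dot x=F$, up to the time integral of the gap between the curve and the line.

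For the chord the gap is $\OO(||u|-1|)$. When $\al>0$, each switch of $u$ contributes $\OO(\eps)$ to the integral and there are $\OO(1/\al)$ switches, which gives $\OO(\kappa)$.

For the tangent the gap is $\OO((u-U)^2)$. There is a small function $E$ whose derivative is, up to small terms, $(u-U)g+\al\eps\dot u^2$. When $\al<0$ the two summands have the same sign, so each has a small integral. This controls $\int(u-U)^2dt$.

\subsection{A last observation: two sharp terms}

\begin{proposition}\label{prop:sharp}
Let $\al>0$ and $\kappa>0$ be sufficiently small.
\begin{itemize}
\item[(a)] For every system satisfying \eqref{g}, some solution of \eqref{slow} with $|y_0|<\al$ and $u_0=1$ reaches $y\le-\al-c\rho\eps/4$.
\item[(b)] For $f=1-u^2$ and $g=-u$, as in \eqref{example}, every solution in Theorem \ref{thm:fil} has $x(T)-x_F(T)\ge\kappa T/2$.
\end{itemize}
\end{proposition}

\begin{proof}
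(a) Take $x_0=x_F(0)$ and $y_0=-\al+c\rho\eps/4$. As $|u|\le1$, we have $|\dot u|\le2/\eps$. Hence $u\ge1-\rho$ and $\dot y\le-c$ until time $\rho\eps/2$.

(b) Here $x_F$ is constant. The function $E=\eps\Psi(w)-\frac12(\al-\eps)u^2$ is $\OO(\al)$, and $\kappa\dot E=(\phi(w)-u)^2-\kappa u^2$. Also
\[
(\phi(w)-u)^2=\phi(w)^2-u^2-2\eps u\dot u\le\dot x-\eps\tfrac{d}{dt}u^2 .
\]
Since $u^2=1-\dot x$, it follows that $(1+\kappa)\dot x\ge\kappa+\frac d{dt}(\kappa E+\eps u^2)$. Integration gives $(1+\kappa)(x(T)-x_0)\ge\kappa(T-L\al)$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

With $\eps=\al^2$, the model approximates Filippov's motion for $\al>0$ and Utkin's for $\al<0$ to the same order $\OO(|\al|)$. The logarithm that separates the two cases in \cite{bsfj} is therefore not a feature of the dynamics. What does separate them is the cost $\eps/\al$ of repeated switching, which Proposition \ref{prop:sharp}(b) shows to be real.

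The constants do not depend on the shape of $\phi$, and the proof of Theorem \ref{thm:fil} does not use $\partial_ug<0$. On the other hand, the method only compares trajectories. It does not construct the invariant curve of \cite{bsfj} or the invariant cylinder of \cite{k24}. It also needs both fields to be transverse to the switching surface; at grazing points the two regularizations differ in further ways \cite{bs21,k24}.

\appendix

\section{Proof of Theorems \ref{thm:relay} and \ref{thm:smooth}: one integration by parts gives both sliding laws}\label{app:parts}

The following convention applies to all three appendices. Given a solution, let $\tau$ be the largest time in $[0,T]$ up to which it exists and stays in $\KK$. In each model, the bound $|u|\le1+\rho$ will hold automatically. We prove all estimates on $[0,\tau]$, with constants independent of $\tau$. For small parameters these estimates give $|x(\tau)|<M$ and $|y(\tau)|<\rho$, and therefore $\tau=T$.

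\begin{lemma}\label{lem:parts}
Let $(x,y)$ solve \eqref{Ns} for a piecewise continuous input $u(t)$, with $(x,y,u)\in\KK$ on $[0,\tau]$, and put $Y=\max_{[0,\tau]}|y|$. If $x(0)=x_F(0)$, then on $[0,\tau]$
\begin{equation}\label{chord}
|x-x_F|\le L\Bigl(Y+\int_0^\tau\bigl||u|-1\bigr|\,dt\Bigr).
\end{equation}
If $x(0)=x_U(0)$, then on $[0,\tau]$
\begin{equation}\label{tangent}
|x-x_U|\le L\Bigl(Y+\int_0^\tau(U(x)-u)\,g(x,0;u)\,dt\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $F(x)$ and $b(x)$ be smooth vector functions on $|x|\le M$, and set
\[
r(x,u)=f(x,0;u)-F(x)-b(x)g(x,0;u).
\]
Along the solution,
\[
\frac d{dt}\bigl(x-b(x)y\bigr)=f-bg-y\,Db\,f=F(x)+r(x,u)+\OO(Y).
\]
Let $x_*$ solve $\dot x_*=F(x_*)$ in $|x|\le M$, with $x_*(0)=x(0)$. Integrating and subtracting, we get
\[
|x(t)-x_*(t)|\le L\int_0^t|x-x_*|\,ds+\int_0^\tau|r|\,ds+LY .
\]
By Gronwall's inequality, $|x-x_*|\le L\bigl(Y+\int_0^\tau|r|\,ds\bigr)$.

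For \eqref{chord}, take $F=f_F$ and $b=(f^+-f^-)/(g^+-g^-)$. Then $r(x,\pm1)=0$, so $|r|\le L\bigl||u|-1\bigr|$.

For \eqref{tangent}, take $F=f_U$ and $b=(\partial_uf/\partial_ug)(x,0;U(x))$. Then $r$ and $\partial_ur$ vanish at $u=U(x)$, so $|r|\le L(u-U)^2$. Finally, $c(u-U)^2\le(U-u)\,g(x,0;u)$, because $g(x,0;U)=0$ and $\partial_ug\le-c$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:relay} and \ref{thm:smooth}]
In both models $|y|\le\al$, by \eqref{bounds}. For the relay, successive switches are at least $2\al/C$ apart and the integrand in \eqref{chord} is zero. For $u=\phi(y/\al)$, the function $\al\Psi(y/\al)-U(x)y$ is $\OO(\al)$, and its derivative is $(u-U)g(x,0;u)+\OO(\al)$. So the integral in \eqref{tangent} is $\OO(\al)$.
\end{proof}

\section{Proof of Theorem \ref{thm:fil}: short switches give Filippov's sliding for $\al>0$}\label{app:fil}

Our hypotheses are preserved by the reflection $(y,u)\mapsto(-y,-u)$, which replaces $g$ by $-g(x,-y;-u)$ and $\phi$ by $-\phi(-w)$. Each argument below therefore has a mirror image.

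\subsection{A bound on $y$}

This step is valid for both signs of $\al$.

\begin{lemma}\label{lem:y}
Let $1\le R\le1+\rho$. A solution of \eqref{slow} with $|u_0|\le R$ and $|y_0|\le|\al|$ satisfies $|u|\le R$ and $|y|\le R|\al|+L\eps$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
The bound on $u$ follows from $|\phi|\le1$. Suppose that $y(t)>R|\al|+\eps$, and let $s<t$ be the last earlier time at which $y=R|\al|+\eps$. On $[s,t]$ we have $w\ge1$, so $\eps\dot u=1-u$. As $|1-u(s)|\le3$, from time $s+\eps\log(3/\rho)$ onwards in this interval we have $u\ge1-\rho$, and hence $\dot y<0$. Thus
\[
y(t)\le R|\al|+\eps+C\eps\log(3/\rho).
\]
The lower bound is the mirror image.
\end{proof}

\subsection{Two triangles}

Put $K=C+1\ge2$, and take $\kappa_0$ so small that $(K+1)\kappa_0\le\rho$ and $K\kappa_0\le\frac12$. Take $\al\le1$. Under the hypotheses of Theorem \ref{thm:fil}, Lemma \ref{lem:y} with $R=1+\kappa$ gives
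\begin{equation}\label{apriori}
|u|\le1+\kappa,\qquad |y|\le\al+L\eps .
\end{equation}

\begin{lemma}\label{lem:switch}
Under the hypotheses of Theorem \ref{thm:fil}, $\displaystyle\int_0^\tau\bigl||u|-1\bigr|\,dt\le L\kappa$.
\end{lemma}

\begin{proof}
In the $(y,u)$ plane consider the triangle
\[
N_+=\{\,y\le-\al+K\eps,\ \ u\le1+\kappa,\ \ w\ge-1\,\}
\]
and its mirror image $N_-=-N_+$. We follow the orbit from $N_+$ to $N_-$ in two stages. A stage that has not ended by time $\tau$ is cut off there.

\emph{Switching.} In $N_+$ we have $y+\al u\ge-\eps$, and so
\[
u\ge1-(K+1)\kappa\ge1-\rho,\qquad y\ge-\al-2\eps .
\]
The first inequality gives $\dot y\le-c$. Together with \eqref{apriori}, this shows that an orbit in $N_+$ stays there until it meets $w=-1$. By the second inequality this takes time at most $(K+2)\eps/c$. The stage contributes $\OO(\eps)$ to the integral.

\emph{Relaxation.} Suppose that $w(t_1)\le-1$, and let $t_2=\inf\{t\ge t_1:w(t)>-1\}$. Between these times $\eps\dot u=-1-u$, so
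\[
\bigl||u|-1\bigr|\le|u+1|\le3e^{-(t-t_1)/\eps}.
\]
The stage contributes at most $3\eps$, however long it lasts. If it ends before $\tau$, then at $t_2$ we have $w=-1$ and
\[
0\le\eps\dot w=g+\al\dot u=g-\frac{1+u}{\kappa}.
\]
Hence $u\le-1+C\kappa$ and $y=-\eps-\al u\ge\al-K\eps$. The orbit is now in $N_-$, and the mirror images of the two stages apply.

\emph{Counting.} The orbit starts in one of these stages. If $|w(0)|\ge1$, it starts in a relaxation stage. If $|w(0)|<1$ and $u_0\ge1-\kappa$, then $y_0<\eps-\al u_0\le-\al+2\eps$, so it starts in $N_+$. The remaining case is the mirror image.

From then on the orbit visits the two triangles alternately. Each passage from one to the other changes $y$ by at least $2(\al-K\eps)\ge\al$, and so lasts at least $\al/C$. Thus $[0,\tau]$ consists of at most $CT/\al+2$ complete or partial passages, each contributing $\OO(\eps)$. The total is $\OO(\eps/\al)$.
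\end{proof}

Inserting \eqref{apriori} and Lemma \ref{lem:switch} into \eqref{chord} gives $|x-x_F|\le L(\al+\kappa)$. This proves Theorem \ref{thm:fil}, and Corollary \ref{cor:fil} is the case $\kappa=\al$. \qed

\section{Proof of Theorem \ref{thm:utkin}: an energy identity gives Utkin's sliding for $\al<0$}\label{app:utkin}

Take $\al_0\le\rho$ and write $\eta=|\al|+\eps$. Lemma \ref{lem:y} with $R=1+\rho$ gives $|u|\le1+\rho$ and $y=\OO(\eta)$. Define
\[
G(x,u)=\int_0^ug(x,0;s)\,ds,\qquad
E=\eps\Psi(w)-\frac\al2u^2-\eps G(x,u)-U(x)y .
\]
Since $|\eps\Psi(w)|\le|y+\al u|$, we have $E=\OO(\eta)$.

Abbreviate $\phi=\phi(w)$ and $g_0=g(x,0;u)$. From $\eps\dot w=g+\al\dot u$, $\eps\dot u=\phi-u$ and $g=g_0+\OO(\eta)$ we obtain
\begin{align*}
\frac d{dt}\Bigl(\eps\Psi(w)-\frac\al2u^2\Bigr)&=\phi g+\al(\phi-u)\dot u=\phi g_0+\al\eps\dot u^2+\OO(\eta),\\
\frac d{dt}\bigl(\eps G(x,u)\bigr)&=(\phi-u)g_0+\OO(\eta),\\
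\frac d{dt}\bigl(U(x)y\bigr)&=Ug_0+\OO(\eta).
\end{align*}
Subtracting the last two lines from the first,
\[
\dot E=(u-U)g_0+\al\eps\dot u^2+\OO(\eta).
\]
Because $\al<0$, it follows that
\[
\int_0^\tau(U-u)g_0\,dt\le E(0)-E(\tau)+L\eta\le L\eta .
\]
Now \eqref{tangent} gives $|x-x_U|\le L\eta$, which proves Theorem \ref{thm:utkin}. \qed

\end{document}
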